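\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\newcommand\eps{\varepsilon}
\newcommand\Var{\mathrm{Var}}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\order{\mathcal{N}}
\newcommand\vp{\mathbf{p}}
\newcommand\gh{\mathfrak{g}}
\newcommand\lr{\leftrightarrow}
\newcommand\nlr{\nleftrightarrow}
\newcommand\eul{\mathrm{e}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{The Order of the Giant Component\\ for Arbitrary Edge Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove a local limit theorem, with an asymptotic expansion to every order, for the order of the largest component of a random hypergraph whose edges have bounded size and occur independently, with arbitrary probabilities bounded away from one.
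For graphs, and for hypergraphs of bounded expected degree, it suffices that the second largest component is very likely to have order $o(\sqrt\ell/\ln^2n)$, where $\ell$ is the expected number of pendant vertices of the largest one.
The square root is best possible.
The proof rests on a zero-free disc for a generating function of the component sizes.
\end{abstract}

\section{Introduction and Results}

Fix $d\geq2$, let $V=\{1,\ldots,n\}$, and let $\cE$ be the family of all $e\subset V$ with $2\leq|e|\leq d$.
For $\vp=(p_e)_{e\in\cE}$, the random hypergraph $H=H(\vp)$ contains each $e\in\cE$ with probability $p_e$ independently.
We write $\order$ and $\order_2$ for the orders of its largest and second largest components, and $\Lambda_v=\sum_{e\ni v}p_e$ for the expected degree of $v$.
If all $d$-sets have probability $p$ and all smaller sets have probability $0$, we obtain the usual model $H_d(n,p)$.
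Other instances are inhomogeneous random graphs with given vertex types and bond percolation on any finite graph.

\subsubsection{The giant component.}
Schmidt-Pruzan and Shamir~\cite{SPS} showed that $H_d(n,p)$ acquires a component of linear order as $c=\binom{n-1}{d-1}p$ passes $(d-1)^{-1}$.
For $c$ in a compact subset of $((d-1)^{-1},\infty)$, Coja-Oghlan, Moore, and Sanwalani~\cite{CMS} computed the mean $\mu$ and the variance $\sigma^2$ of $\order$.
In the same range Behrisch, Coja-Oghlan, and Kang~\cite{BCK} proved the local limit theorem
\begin{equation}\label{eqLLT}
\pr[\order=\nu]\sim\sigma^{-1}\varphi((\nu-\mu)/\sigma)\qquad\mbox{uniformly for }\nu=\mu+O(\sigma),
\end{equation}
where $\varphi$ is the standard normal density.
We shall see that~\eqref{eqLLT} requires neither symmetry nor a locally tree-like structure, and that it is the first term of a full expansion.

\subsubsection{Local limit theorems.}
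For a random variable with cumulants $\kappa_1=\mu$, $\kappa_2=\sigma^2,\kappa_3,\ldots$ define polynomials $q_j$ by
\begin{equation}\label{eqq}
\exp\Big(\sum_{j\geq1}\frac{\kappa_{j+2}\,\xi^{j+2}}{(j+2)!\,\sigma^{j+2}}\,x^j\Big)=\sum_{j\geq0}q_j(\xi)x^j .
\end{equation}
Its \emph{Edgeworth approximation} of order $s$ is
$$\Psi_s(\nu)=\frac1\sigma\sum_{j=0}^sq_j\Big(-\frac{d}{dz}\Big)\varphi(z),\qquad z=\frac{\nu-\mu}\sigma .$$
Thus $\Psi_0$ is the right hand side of~\eqref{eqLLT}, and $\Psi_1=\Psi_0\cdot(1+\kappa_3(z^3-3z)/(6\sigma^3))$.

Call a vertex $v$ \emph{pendant} if it lies in exactly one edge $e$ of $H$, and $e\setminus\{v\}$ is contained in a component of $H-e$ of maximum order.
Let $\ell$ be the expected number of pendant vertices.
In the next three theorems $\sigma$ and $\Psi_s$ refer to $\order$.

\begin{theorem}\label{ThmMain}
Fix $d\geq2$ and $\eps>0$, and let $\vp=\vp(n)$ satisfy $p_e\leq1-\eps$ for all $e$.
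Suppose that $K=K(n)\geq1$ is an integer with
$$K=o(\sqrt\ell/\ln^2n)\qquad\mbox{and}\qquad\pr[\order_2>K]\leq n^{-2},$$
and that at least one of the following holds:
$$\mbox{\rm(a) }d=2,\qquad\mbox{\rm(b) }\max_v\Lambda_v=O(1),\qquad\mbox{\rm(c) }K^3\ln^4n=o(\ell).$$
Then $K\ln n=o(\sigma)$, and for $s=0$ we have
\begin{equation}\label{eqMain}
\sup_{\nu\in\mathbb Z}\big|\pr[\order=\nu]-\Psi_s(\nu)\big|=O\Big(\frac1\sigma\Big(\frac{K\ln n}\sigma\Big)^{s+1}\Big).
\end{equation}
In particular \eqref{eqLLT} holds.
If $\pr[\order_2>K]=n^{-\omega(1)}$, then \eqref{eqMain} holds for every fixed $s$.
If both {\rm(a)} and {\rm(b)} hold, then $\ell$ may be replaced by $\Erw\order$.
\end{theorem}

The giant need not have linear order.
Some arithmetic hypothesis such as the presence of pendant vertices is needed: doubling each vertex of $G(n/2,4/n)$ gives a $4$-uniform hypergraph whose giant always has even order.

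For a large class of models, which allows unbounded degrees, the hypotheses hold automatically and the logarithms disappear.

\begin{theorem}\label{ThmExp}
Fix $d\geq2$ and $\eps>0$.
Suppose that $p_e\leq1-\eps$ for all $e$, that $p_e\geq\eps n^{1-d}$ for all $d$-sets $e$, that $\sum_ep_e\leq n/\eps$, and that $\Erw\order(H((1-\eps)\vp))\geq\eps n$.
Then $\sigma^2=\Theta(n)$, each cumulant of $\order$ is $O(n)$, and for every fixed $s\geq0$
$$\sup_{\nu\in\mathbb Z}\big|\pr[\order=\nu]-\Psi_s(\nu)\big|=O(n^{-(s+2)/2}).$$
\end{theorem}

This covers $H_d(n,p)$ throughout the range of~\cite{BCK}, and replaces the error $o(n^{-1/2})$ obtained there by an arbitrary power of $1/n$.
Our third result shows that the first condition on $K$ in Theorem~\ref{ThmMain} is optimal up to the factor $\ln^2n$.

\begin{theorem}\label{ThmSharp}
There are random graphs $H(\vp)$ with $p_e\leq\frac12$, $\max_v\Lambda_v\leq3$, $\ell=\Theta(n)$, and $\pr[\order_2>K]\leq n^{-2}$ for some $K=O(\sqrt n)$, for which \eqref{eqLLT} is false.
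\end{theorem}

\subsubsection{Related work.}
For $G(n,p)$, formula~\eqref{eqLLT} goes back to Stepanov~\cite{Ste}.
For $H_d(n,p)$, Karo\'nski and \L uczak~\cite{KL} treated a range just above the critical window.
Bollob\'as and Riordan proved local limit theorems, jointly with the number of edges, in the whole weakly supercritical phase~\cite{BR1} and for $c\to\infty$ up to the connectivity threshold~\cite{BR2}.
These results give the leading term for equal edge probabilities.
Close to the critical window they are not contained in Theorem~\ref{ThmMain}, because there $\order_2$ exceeds $\sqrt\ell$.

Penrose and Peres~\cite{PP} proved a local limit theorem for the largest percolation cluster in a lattice box.
For the inhomogeneous graphs of Bollob\'as, Janson, and Riordan~\cite{BJR}, central limit theorems are known under various assumptions on the kernel; see Ma and Sun~\cite{MaSun} and the references there.
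We are not aware of an earlier local limit theorem for general $\vp$, or of an expansion to all orders for $H_d(n,p)$ with $d\geq3$.

\subsubsection{Techniques and outline.}
We estimate the characteristic function of a truncated version of $\order$.
At high frequencies we expose the edges in rounds, so that the last round attaches vertices to the giant independently.
This smoothing idea is taken from~\cite{CMS,BCK,BR1}.
At low frequencies we use the following theorem, which assumes nothing about $\vp$.

\begin{theorem}\label{ThmZero}
Let $k\geq1$ be an integer and let $f:\mathbb Z_{\geq0}\to\mathbb C$ satisfy $f(0)=0$, $f(i)=0$ for $i>k$, and $|f(i+1)-f(i)|\leq1/(5000dk)$ for all $i$.
Let $F=\sum_Cf(|C|)$, the sum being over the components of $H(\vp)$.
Then $\Erw\,\eul^F\neq0$ for every $\vp\in[0,1]^{\cE}$.
\end{theorem}

Its proof is an induction based on supermartingales along the exploration of a component.
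It uses a ghost vertex, as in~\cite{AB}, the correlation inequality of van den Berg, H\"aggstr\"om, and Kahn~\cite{BHK}, and an argument of Kozma and Nitzan~\cite[Lemma~2]{KN}.
The passage from a zero-free disc to cumulant bounds is due to Michelen and Sahasrabudhe~\cite{MS}; we include a short proof along the lines of Eremenko and Fryntov~\cite{EF}.
Jain, Perkins, Sah, and Sawhney~\cite{JPSS} combined zero-freeness with smoothing to obtain local limit theorems for matchings and independent sets.

Section~\ref{SecPre} collects two tools.
Section~\ref{SecMain} reduces Theorem~\ref{ThmMain} to two propositions, which are proved in Sections~\ref{SecHigh} and~\ref{SecLow}; the latter also contains the proof of Theorem~\ref{ThmZero}.
Theorems~\ref{ThmExp} and~\ref{ThmSharp} follow in Section~\ref{SecApp}.

\section{Preliminaries}\label{SecPre}

We identify a hypergraph with its edge set and a component with its vertex set.
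The component of $v$ is $C_v$, and $C_T=\bigcup_{v\in T}C_v$.
We write $v\lr T$ if $v\in C_T$.
Harris' inequality states that increasing functions of independent variables are non-negatively correlated.
The following conditional version is from~\cite{BHK}.
As we need it for hypergraphs, we recall the Markov chain proof given there.

\begin{lemma}\label{LemBHK}
Given $v\nlr T$, any two increasing functions of the set $C_v$ are non-negatively correlated.
\end{lemma}
\begin{proof}
By continuity we may assume that all $p_e<1$.
Let $H_i,H_i'$ be independent copies of $H$ and let $S_0=\{v\}$.
Let $T_i$ be the set $C_T$ in $H_i'[V\setminus S_{i-1}]$, and let $S_i$ be the set $C_v$ in $H_i[V\setminus T_i]$.
The conditional law of $C_v$ is stationary for the chain $(S_i)$.
The chain converges to it, because $\{v\}$ can be reached from every state in one step.
Each $S_i$ is increasing in the $H_j$ and decreasing in the $H_j'$, so Harris' inequality applies to increasing functions of $S_i$.
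\qed\end{proof}

We also need a lower tail bound that is insensitive to the number of edges.
The truncation argument is standard, cf.~\cite[Section~3.6]{BLM}.

\begin{lemma}\label{LemTail}
Let $W\geq0$ be a function of finitely many independent variables $X=(X_e)$, and let $W^e$ be its value after resampling $X_e$.
Suppose that $A\geq1$, and that always $|W-W^e|\leq A$ and $\sum_e\Erw[(W-W^e)_+\mid X]\leq AW$.
If $m=\Erw W$, then $\pr[W\leq m/4]\leq2^{-\lfloor\sqrt m/(16A)\rfloor}$.
\end{lemma}
\begin{proof}
We may assume that $\sqrt m\geq16A$.
The Efron--Stein inequality $\Var\,G\leq\sum_e\Erw(G-G^e)_+^2$ gives $\Var\,W\leq A^2m$, so $\pr[W\geq m/2]\geq\frac12$.
Let $b=2A\sqrt m$, suppose that $a+b\leq m/2$, and put $G=\min\{\max\{W,a\},a+b\}$.
Since $G>G^e$ implies $W<a+b+A\leq\min\{m,a+2b\}$, the same inequality yields
$$\tfrac12b^2\,\pr[W\leq a]\leq\Var\,G\leq A^2m\,\pr[W\leq a+2b].$$
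Hence $\pr[W\leq a]\leq\frac12\pr[W\leq a+2b]$.
Apply this $\lfloor m/(8b)\rfloor$ times, starting from $a=m/4$.
\qed\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}\label{SecMain}

\emph{In this section and the next, the assumptions of Theorem~\ref{ThmMain} are in force and $n$ is large.}

\subsection{Outline}

Define
$$g_K(i)=\min\{i,(2K-i)_+\},\qquad Y=Y_K=n-\sum_Cg_K(|C|).$$
Vertices in components of order at most $K$ contribute $0$ to $Y$, and those in components of order at least $2K$ contribute $1$.
So $Y=\order$ whenever $\order_2\leq K$ and $\order\geq2K$.
The next two propositions control the high and the low frequencies of $Y$.

\begin{proposition}\label{PropHigh}
We have $\pr[\order<2K]=n^{-\omega(1)}$.
For every fixed $a>0$ we have $|\Erw\,\eul^{itY}|=n^{-\omega(1)}$ uniformly for $a/(K\ln n)\leq|t|\leq\pi$.
\end{proposition}

\begin{proposition}\label{PropLow}
Let $L=4\cdot10^5dK\ln n$, and suppose that $\Var\,Y\geq L^2$.
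Then $\ln\Erw\,\eul^{tY}$ is analytic for $|t|\leq1/L$, and $|\kappa_j(Y)|\leq2\,j!\,L^{j-2}\,\Var\,Y$ for all $j\geq3$.
\end{proposition}

\subsection{Fourier inversion}

For the moment let $\mu,\sigma,q_j,\Psi_s$ refer to $Y$.
As $|\Erw\,\eul^{itY}|\geq1-\sigma^2t^2/2$, Proposition~\ref{PropHigh} shows that $\lambda=L/\sigma\to0$.
Hence Proposition~\ref{PropLow} applies.
If $\xi=i\tau$ with $\tau$ real and $|x|\leq1/(9\lambda|\tau|)$, the exponent in~\eqref{eqq} has modulus at most $2\tau^2\sum_{j\geq1}9^{-j}=\tau^2/4$.
By Cauchy's estimate,
\begin{equation}\label{eqqbound}
|q_j(i\tau)|\leq\eul^{\tau^2/4}(9\lambda|\tau|)^j .
\end{equation}
For $|\tau|\leq1/(18\lambda)$ we may put $x=1$ in~\eqref{eqq} and obtain
$$\Big|\Erw\,\eul^{i\tau(Y-\mu)/\sigma}-\eul^{-\tau^2/2}\sum_{j\leq s}q_j(i\tau)\Big|\leq2\eul^{-\tau^2/4}(9\lambda|\tau|)^{s+1}.$$
Now compare
$$\sigma\pr[Y=\nu]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\eul^{-i\tau z}\,\Erw\,\eul^{i\tau(Y-\mu)/\sigma}d\tau
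\quad\mbox{with}\quad
\sigma\Psi_s(\nu)=\frac1{2\pi}\int_{\mathbb R}\eul^{-i\tau z-\tau^2/2}\sum_{j\leq s}q_j(i\tau)\,d\tau .$$
The range $|\tau|\leq1/(18\lambda)$ contributes $O(\lambda^{s+1})$ to the difference.
The rest of the first integral is $n^{-\omega(1)}$ by Proposition~\ref{PropHigh}, and the rest of the second is $O(\lambda^{s+1})$ by~\eqref{eqqbound}.
Since $\lambda\geq1/n$, this proves~\eqref{eqMain} for $Y$ and every fixed $s$.

Finally, $\pr[\order\neq Y]\leq\pr[\order_2>K]+n^{-\omega(1)}\leq2n^{-2}$.
So the means and the variances of $\order$ and $Y$ differ by $O(1)$, and their approximations $\Psi_0$ differ by $O(\sigma^{-2})$.
This gives~\eqref{eqMain} for $s=0$.
If $\pr[\order_2>K]=n^{-\omega(1)}$, then the cumulants of any fixed order differ by $n^{-\omega(1)}$, and~\eqref{eqMain} follows for every $s$.
\qed

\section{The High Frequencies}\label{SecHigh}

\subsection{Outline}

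Call a vertex \emph{large} in a hypergraph if its component has order at least $2K$.
This is always witnessed by at most $2K$ edges.
All pendant vertices lie in the largest component of $H$, which is unique if there are any.
Hence $\ell\leq\Erw\order$, and
\begin{equation}\label{eqpend}
\Erw\big[\#\{\mbox{pendant vertices}\};\ \order\geq\ell/2\big]\geq\ell/2 .
\end{equation}

Let $\theta=1/\ln n$.
We generate $H$ in two rounds.
\begin{description}
\item[R1.] Choose $H^+=H(\vp/(1-\theta))$, and color each of its edges red with probability $\rho$ independently.
\item[R2.] Toss a coin for each edge of $H^+$, and keep the edge in $H$ with probability $1-\theta$.
\end{description}
A \emph{leaf} is a vertex of degree one in $H^+$.
We consider two choices of a set $\cL\subset H^+$.
\begin{description}
\item[L1.] $\cL$ consists of the red edges that contain a leaf.
\item[L2.] $\cL$ consists of the edges that contain a leaf and meet at most one other edge of $H^+$. We use this choice only in case~(b).
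\end{description}
Fix a linear order on $\cE$, and for $e\in\cL$ put $H_e=H\setminus\{e'\in\cL:e'\geq e\}$.
We call $e\in\cL$ \emph{supported} if it has a vertex that is not a leaf, and all such vertices are large in $H_e$.
Under L1, let $W_1$ count the supported edges of $H$ that have exactly one leaf $v$, this leaf satisfying $\Lambda_v\leq3\ln n$.
Under L2, let $W_2$ count all supported edges of $H$.

\begin{lemma}\label{LemSupp}
We have
$$|\Erw\,\eul^{itY}|\leq\Erw\exp(-\theta W_jt^2/\pi^2),$$
for $|t|\leq\pi$ if $j=1$ and for $|t|\leq\pi/(d-1)$ if $j=2$.
Both $W_1$ and $W_2$ satisfy the assumptions of Lemma~\ref{LemTail} with $A=O(K+\ln n)$.
\end{lemma}

\begin{lemma}\label{LemMean}
If $\rho=1/(4dK)$, then $\Erw W_1=\Omega(\ell/K)$.
If $d=2$ and $\rho=1$, then $\Erw W_1=\Omega(\ell)$.
In case {\rm(b)}, $\Erw W_2=\Omega(\Erw\order)$.
\end{lemma}

\begin{lemma}\label{LemHook}
In case {\rm(b)} with $d\geq3$ we have $|\Erw\,\eul^{itY}|=n^{-\omega(1)}$ uniformly for $\pi/(d-1)\leq|t|\leq\pi$.
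\end{lemma}

\noindent\emph{Proof of Proposition~\ref{PropHigh}.}
Take $W=W_2$ in case (b), and $W=W_1$ otherwise.
By Lemma~\ref{LemMean} we can choose $\rho$ so that $\Erw W=\omega(K^2\ln^4n)$.
Then $\sqrt{\Erw W}/A=\omega(\ln n)$, and Lemma~\ref{LemTail} gives $\pr[W\leq\Erw W/4]=n^{-\omega(1)}$.
As $W>0$ implies $\order\geq2K$, the first assertion follows.
For $|t|\geq a/(K\ln n)$ we have $\theta t^2\Erw W=\omega(\ln n)$, so the second follows from Lemmas~\ref{LemSupp} and~\ref{LemHook}.
\qed

\subsection{Proof of Lemma~\ref{LemSupp}}

Condition on R1, and let $e$ be supported, with $j_e\in\{1,\ldots,d-1\}$ leaves.
Adding $e$ to a hypergraph containing $H_e$ makes no vertex large except for the leaves of $e$, and these lie in no other edge.
Hence changing the coin of $e$ does not change the set of supported edges, and it changes $Y$ by exactly $j_e$.
The outcomes of R2 thus split into subcubes, on each of which the supported set and all other coins are fixed.
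On such a subcube $Y$ is a constant plus $\sum_ej_e\xi_e$, where the $\xi_e$ are the independent coins of the supported edges.
Since $|\theta+(1-\theta)\eul^{ix}|\leq\exp(-\theta x^2/\pi^2)$ for $|x|\leq\pi$, the first assertion follows.

Let $X_e$ record whether $e\in H^+$, and if so its color and coin.
Change one of these variables, and write $H_e'$ for the new $H_e$.
Only a set $\mathcal D$ of $O(1)$ edges change their presence, their leaves, or their membership in $\cL$.
If $e\notin\mathcal D$ ceases to be counted, then $e$ meets a component of $H_e'$ of order less than $2K$ that contains a vertex $x\in\bigcup\mathcal D$.
For a given $x$ there are at most $2K$ such edges $e$, because the component of $x$ in $H_e'$ contains the leaves of all the earlier ones.
So $W_j$ decreases by $O(K)$, and by symmetry it increases by $O(K)$.

Next, let $e$ be counted.
Choose at most $2dK$ edges of $H_e$ witnessing that $e$ is supported.
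For each of them that is not in $\cL$, choose at most $d$ further edges of $H^+$ whose presence keeps it out of $\cL$.
Resampling one variable can stop $e$ from being counted in only two ways.
Either the variable belongs to $e$ or to one of these $O(K)$ edges, or a new edge appears at the leaf of $e$ (under L1) or at some vertex of $e$ (under L2).
The probabilities of the latter events sum to $O(\ln n)$.
Summing over the counted edges proves the second assertion.
\qed

\subsection{Proof of Lemma~\ref{LemMean}}

A vertex with $\Lambda_v>3\ln n$ has degree at most one with probability $o(1/n)$, so such vertices contribute $o(1)$ to~\eqref{eqpend}.
Condition on $H$ with $\order\geq\ell/2$, and let $v$ be pendant, with edge $e$ and $\Lambda_v\leq3\ln n$.
Then $v$ is a leaf with probability $\exp(-O(\theta\Lambda_v))=\Omega(1)$.
At most $2dK$ edges of $H-e$ witness that the other vertices of $e$ are large.
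If $\rho=1/(4dK)$, then with probability at least $\rho/2$ the edge $e$ is red and none of these witnesses is.
This proves the first assertion.

If $d=2$, the largest component stays connected when its leaves are removed.
So for $\rho=1$ all but the first $2K$ of its edges in $\cL$ are supported, which proves the second assertion.

Now assume (b).
For intersecting $e,e^*\in\cE$ with $e\not\subset e^*$, let $B(e,e^*)$ be the event that $e^*$ lies in a component of $H[V\setminus e]+e^*$ of order greater than $2dK$.
Suppose that this event occurs, that $e,e^*\in H$, and that no further edge of $H^+$ meets $e$.
The edges of $\cL$ in the $H$-component of $e$ are pairwise disjoint, and each meets exactly one other edge.
Deleting them therefore leaves a connected piece that contains $e^*$ and at least a fraction $1/d$ of the vertices.
So $e$ is supported.
As $B(e,e^*)$ depends only on edges disjoint from $e$, and the expected degrees are bounded,
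$$\Erw W_2\geq\Omega(1)\sum_{e,e^*}p_ep_{e^*}\pr[B(e,e^*)]=\Omega(1)\,\Erw\,\#\{(e,e^*)\in H^2:B(e,e^*)\}.$$
With probability $1-n^{-\omega(1)}$ all degrees are at most $\ln n$.
Assume this and $\order\geq\Erw\order/2$.
A largest component has at least $\order/d$ inclusion-maximal edges $e$.
For each of them it is covered by $e$ and the components of $e^*$ in $H[V\setminus e]+e^*$, where $e^*$ runs over the at most $d\ln n$ other edges meeting $e$.
Since $\order=\omega(K\ln n)$, some $B(e,e^*)$ occurs.
Finally, $\Erw[\order;\order\geq\Erw\order/2]\geq\Erw\order/2$.
\qed

\subsection{Proof of Lemma~\ref{LemHook}}

Let $\rho=1/(4dK)$ and write $H=H_1\cup H_2$, where $H_1=H((1-\rho)\vp)$ and $H_2$ is independent, with edge probabilities in $[\rho p_e,p_e]$.
Call $e\in\cE$ a \emph{hook at $v\in e$} if in $H_1$ the vertex $v$ is isolated and all other vertices of $e$ are large.
Let $w_v$ be the sum of $p_e$ over the hooks at $v$, and let $W$ be the sum of $w_v$ over the isolated vertices of $H$.

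The event that $e$ is the only edge at $v$ and that $e\setminus\{v\}$ is large in $H-e$ is $p_e/(1-p_e)$ times as likely as the event that $v$ is isolated and $e\setminus\{v\}$ is large in $H$.
Given $H$, any $2dK$ of its edges all belong to $H_1$ with probability at least $\frac12$.
So \eqref{eqpend} gives $\Erw W\geq\eps\ell/4$.
One edge affects whether a vertex is isolated or large for only $O(K)$ vertices, and so changes $W$ by $O(K)$.
A term of $W$ disappears only if one of $O(K)$ witnesses is deleted or an edge is added at $v$.
Hence Lemma~\ref{LemTail} applies with $A=O(K)$, and $W=\Omega(\ell)$ with probability $1-n^{-\omega(1)}$.

Expose $H_1$ and the edges of $H_2$ that are not hooks, and let $I$ be the set of vertices that are still isolated.
Expose also the hooks at vertices outside $I$.
Now $Y$ is a constant plus $\sum_{v\in I}\xi_v$, where $\xi_v$ indicates that $H_2$ contains a hook at $v$.
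These indicators are independent with variances $\Omega(\rho w_v)$, and $\sum_{v\in I}w_v\geq W$.
Thus $|\Erw\,\eul^{itY}|\leq\Erw\exp(-\Omega(Wt^2/K))=n^{-\omega(1)}$.
\qed

\section{Normality via a Zero-Free Disc}\label{SecLow}

\subsection{The induction for Theorem~\ref{ThmZero}}

Put $\delta=1/(5000d)$ and
$$Z(\vp)=\Erw\,\eul^F,\qquad y_u(\vp)=\Erw\,\eul^{-|C_u|/k}.$$
An edge $e$ is \emph{undecided} if $0<p_e<1$.
The \emph{sure component} of $u$ is its component in $\{e:p_e=1\}$.
The vector $\vp+uw$ arises from $\vp$ by setting $p_{\{u,w\}}=1$.
Let $\pi(C)$ be the probability that $C$ is a component.
Let $\vp^C$ arise from $\vp$ by giving probability $1$ to the pairs inside $C$ and probability $0$ to all other edges meeting $C$.
Given that $C$ is a component, the components are distributed as those of $H(\vp^C)$.

We show by induction on the number $M$ of undecided edges that, for all $u\neq w$,
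\begin{equation}\label{eqInd}
Z(\vp)\neq0\qquad\mbox{and}\qquad\Big|\frac{Z(\vp+uw)}{Z(\vp)}-1\Big|\leq250\delta\Big(1-\frac{y_u(\vp+uw)}{y_u(\vp)}\Big).
\end{equation}
\emph{Until the end of Section~\ref{SecMerge} we assume \eqref{eqInd} for vectors with fewer than $M$ undecided edges, and all vectors considered have at most $M$.}
The argument includes the case $M=0$.

To \emph{explore} $u$ is to reveal, one at a time, an undecided edge meeting the current sure component of $u$, and to replace its probability by the outcome $0$ or $1$, until no such edge is left.
Expectations computed from the current vector, such as $Z$ and $y_u$, are martingales.
If the exploration ends with $C_u=C$, their final values are those at $\vp^C$.

Consider one step, revealing $e$.
Superscripts $0$ and $1$ denote the values after the two outcomes.
Put
$$\eta=1-y_u^1/y_u^0\in[0,1),\qquad J=Z^1/Z^0-1 .$$
Adding $e$ has the same effect on the components as adding at most $d-1$ pairs $uv$, each of which decreases $y_u$ by a fraction at most $\eta$.
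So the induction hypothesis gives
\begin{equation}\label{eqJ}
|J|\leq(1+250\delta\eta)^{d-1}-1\leq\eta/10 .
\end{equation}
In particular $Z=Z^0(1+p_eJ)\neq0$.
If no edge is undecided, then $F$ is constant and again $Z\neq0$.
It remains to prove the inequality in~\eqref{eqInd}.

\subsection{Exploring one component}

\begin{lemma}\label{LemOne}
For every vertex $u$,
\begin{gather}
\sum_{C\ni u,\,|C|\leq k}\pi(C)\,|Z(\vp^C)|^2\leq2|Z|^2,\label{eqSmall}\\
\big|\Erw[\eul^F;|C_u|>k]\big|\leq|Z|\min\{3,\,7(1-y_u)\}.\label{eqLarge}
\end{gather}
Moreover, in each step of the exploration of $u$ the quantity $U=|Z|/\sqrt{y_u}$ satisfies
\begin{equation}\label{eqU}
1\leq\frac{U^1}{U^0}\leq\frac1{1-\eta},\qquad(1-q)U^0+qU^1\leq U\quad\mbox{for }0\leq q\leq\frac{p_ey_u^1}{y_u}.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in[0,1]$ put $a=\eta/(1-x\eta)$ and $\zeta=J/(1+xJ)$.
By~\eqref{eqJ}, $|\zeta|\leq\eta/9\leq a/9$.
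For $m\in\{1,2\}$ the function $h(x)=|1+xJ|^m\sqrt{1-x\eta}$ satisfies
$$\frac{h''}h=\Big(m\re\zeta-\frac a2\Big)^2-m\re(\zeta^2)-\frac{a^2}2\leq m|\zeta|^2+ma|\zeta|-\frac{a^2}4\leq\Big(\frac{20}{81}-\frac14\Big)a^2\leq0 .$$
So $|Z|^m\sqrt{y_u}$ is concave in $p_e$, and hence a supermartingale along the exploration.
For $m=2$ this gives~\eqref{eqSmall}, as the final value of $\sqrt{y_u}$ exceeds $\frac12$ when $|C_u|\leq k$.
For $m=1$ it gives the second part of~\eqref{eqU} at the largest value of $q$.
The first part holds because $\sqrt{1-\eta}\leq|1+J|\leq1/\sqrt{1-\eta}$, and it extends the second part to smaller $q$.

By~\eqref{eqSmall} and Cauchy--Schwarz,
\begin{equation}\label{eqSmall1}
\sum_{C\ni u,\,|C|\leq k}\pi(C)\,|Z(\vp^C)|\leq2|Z|,
\end{equation}
which implies the bound $3|Z|$ in~\eqref{eqLarge}.
For the other bound, stop the exploration as soon as $y_u<1/\eul$.
In every step performed we have $y_u^0\geq1/\eul$, so $h(x)=|1+xJ|\,(1-(y_u^0)^2(1-x\eta)^2)$ satisfies
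$$\frac{h''}{|1+xJ|}\leq|\zeta|^2+4|\zeta|\eta(y_u^0)^2-2\eta^2(y_u^0)^2\leq\Big(\frac1{81}-\frac{14}{9\eul^2}\Big)\eta^2\leq0 .$$
Thus $|Z|(1-y_u^2)$ is a supermartingale up to the stopping time.
If the exploration ends with $y_u\geq1/\eul$, then $|C_u|\leq k$.
Marking stopped values by a star and using the first bound at the stopped vector, we get
$$\big|\Erw[\eul^F;|C_u|>k]\big|\leq3\,\Erw[|Z^*|;\,y_u^*<1/\eul]\leq\frac{3|Z|(1-y_u^2)}{1-\eul^{-2}}\leq7|Z|(1-y_u).$$
This completes the proof.
\qed\end{proof}

\subsection{Two correlation inequalities}

Add a ghost vertex $\gh$, joined to each vertex by a pair with probability $1-\eul^{-1/k}$ independently.
From now on $\lr$ refers to this enlarged hypergraph, while $C_v$ and $F$ still refer to $H$.
Then $y_u=\pr[u\nlr\gh]$.
Fix $u\neq w$ and define
\begin{gather*}
\bar Z=Z(\vp+uw),\qquad\bar y=y_u(\vp+uw)=\pr[\gh\nlr\{u,w\}],\\
\alpha=y_u-\bar y=\pr[u\nlr\gh,\ w\lr\gh],\qquad\beta=\pr[u,w,\gh\mbox{ are pairwise not connected}].
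\end{gather*}
Note that $\alpha+\beta=\pr[u\nlr\{w,\gh\}]$.
If $\beta=0$, then $w\in C_u$ almost surely, and so $\alpha=0$.

\begin{lemma}\label{LemCorr}
In a step of the exploration of $u$ we have $\alpha^1y_u^0\leq\alpha^0y_u^1$.
In a step of the exploration of $w$ with $\beta^1>0$ we have
\begin{equation}\label{eqCorr}
\frac{\beta^1}{\beta^0}\leq\frac{\bar y^1}{\bar y^0}\cdot\frac{\alpha^1+\beta^1}{\alpha^0+\beta^0}\leq\frac{\bar y^1}{\bar y^0}.
\end{equation}
\end{lemma}
\begin{proof}
Work with $p_e=0$.
In the first case $y_u^1=\pr[\gh\nlr e]$ and $\alpha^1=\pr[\gh\nlr e,\ \gh\lr w]$.
Given $\gh\nlr u$, the events $\gh\nlr e$ and $\gh\lr w$ are non-positively correlated by Lemma~\ref{LemBHK}.
This is the first assertion.

In the second case, adding $e$ amounts to adding several pairs $wv$.
As \eqref{eqCorr} is multiplicative, it suffices to add one such pair.
Let $B$ be the event defining $\beta$.
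The relative decreases of $\alpha+\beta$, of $\bar y$, and of $\beta$ are
$$x_1=\pr[v\lr u\mid u\nlr\{w,\gh\}],\quad x_2=\pr[v\lr\gh\mid\gh\nlr\{u,w\}],\quad x_3=\pr[v\lr u\mid B]+\pr[v\lr\gh\mid B].$$
On the event $u\nlr\{w,\gh\}$, the conditional probability of $w\nlr\gh$ given the component of $u$ is an increasing function of that component.
So Lemma~\ref{LemBHK} gives $\pr[v\lr u\mid B]\geq x_1$.
Exchanging $u$ and $\gh$ gives $\pr[v\lr\gh\mid B]\geq x_2$.
Hence $1-x_3\leq(1-x_1)(1-x_2)$.
\qed\end{proof}

\subsection{Merging two components}\label{SecMerge}

Adding the pair $uw$ changes $F$ by
$$D=\big(f(|C_u|+|C_w|)-f(|C_u|)-f(|C_w|)\big)\,\mathbf 1\{u\notin C_w\}.$$
Here $|D|\leq2\delta\min\{|C_u|,|C_w|\}/k$, and $D=0$ if both orders exceed $k$.
So $\bar Z-Z=T_1+T_2$, where
$$T_1=\Erw[\eul^F(\eul^D-1);\,|C_u|\leq k<|C_w|],\qquad T_2=\Erw[\eul^F(\eul^D-1);\,|C_w|\leq k].$$

\begin{lemma}\label{LemT1}
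$|T_1|\leq28\delta|Z|\alpha/y_u$.
\end{lemma}
\begin{proof}
On the event in question $D=-f(|C_u|)$, so $|\eul^D-1|\leq2\delta$.
Conditioning on $C_u$ and applying~\eqref{eqLarge} to $w$, we find
$$|T_1|\leq14\delta\sum_{C\ni u,\ w\notin C,\ |C|\leq k}\pi(C)\,|Z(\vp^C)|\,(1-y_w(\vp^C)).$$
Explore $u$.
If $\alpha>0$, the expectation of $\alpha U$ after a step is $\alpha((1-q)U^0+qU^1)$ with $q=p_e\alpha^1/\alpha$.
Lemma~\ref{LemCorr} gives $q\leq p_ey_u^1/y_u$.
So $\alpha U$ is a supermartingale by~\eqref{eqU}.
For a set $C$ in the sum, its final value is $\eul^{-|C|/(2k)}|Z(\vp^C)|(1-y_w(\vp^C))$.
Hence the sum is at most $2\alpha|Z|/\sqrt{y_u}\leq2\alpha|Z|/y_u$.
\qed\end{proof}

\begin{lemma}\label{LemT2}
$|T_2|\leq200\delta|\bar Z|\alpha/y_u$.
\end{lemma}
\begin{proof}
Let $C\ni w$ satisfy $u\notin C$ and $|C|\leq k$.
Under $\vp^C$, the variable $\eul^D-1$ is a function of $|C_u|$ that is constant for $|C_u|>k$ and has modulus at most $4\delta|C|/k$.
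By~\eqref{eqLarge} and~\eqref{eqSmall1},
$$|\bar Z(\vp^C)-Z(\vp^C)|\leq20\delta\frac{|C|}k|Z(\vp^C)|\leq40\delta\frac{|C|}k|\bar Z(\vp^C)|,$$
where the second inequality follows from the first.
It therefore suffices to show that
\begin{equation}\label{eqT2}
\sum_{C\ni w,\ u\notin C,\ |C|\leq k}\pi(C)\frac{|C|}k|\bar Z(\vp^C)|\leq5|\bar Z|\frac\alpha{y_u}.
\end{equation}

Put $\bar U=|\bar Z|/\sqrt{\bar y}$, $\gamma=\alpha/\beta$, and $G(x)=1-\eul^{-2x}$.
We claim that $Q=\beta\bar UG(\gamma)$, read as $0$ when $\beta=0$, is a supermartingale along the exploration of $w$.
Consider a step with $\beta>0$, and let $\eta=1-\bar y^1/\bar y^0$ and $q=p_e\beta^1/\beta$.
Lemma~\ref{LemOne}, applied to $\vp+uw$, shows that \eqref{eqU} holds for $\bar U$ and $\bar y$; if $e=\{u,w\}$ this is trivial.
If $\beta^1=0$, then $\gamma^0=\gamma$, and the claim follows from $\bar U^0\leq\bar U$.
Otherwise \eqref{eqCorr} gives $q\leq p_e\bar y^1/\bar y$ and $1+\gamma^1\geq(1+\gamma^0)/(1-\eta)$.
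Thus
$$\Delta=\gamma^1-\gamma^0\geq\frac\eta{1-\eta}\geq\frac{\bar U^1}{\bar U^0}-1\geq0 .$$
Consequently $h(x)=((1-x)\bar U^0+x\bar U^1)\,G(\gamma^0+x\Delta)$ satisfies $h''\leq\bar U^0\Delta^2(2G'+G'')=0$ on $[0,1]$.
Since $\gamma^0+q\Delta=\gamma$, the expectation of $Q$ after the step is
$$\beta\big((1-q)h(0)+qh(1)\big)\leq\beta h(q)\leq\beta\bar UG(\gamma),$$
as claimed.

Suppose that the exploration ends with a set $C$ occurring in~\eqref{eqT2}.
At $\vp^C$ we have $\beta=\bar y=\eul^{-|C|/k}y_u(\vp^C)\geq y_u(\vp)/\eul$, because deleting $C$ can only shrink $C_u$.
Also $\gamma=\eul^{|C|/k}-1$, so $G(\gamma)\geq(1-\eul^{-2})|C|/k$.
Hence the final value of $Q$ is at least $\frac12\sqrt{y_u(\vp)}\,|\bar Z(\vp^C)|\,|C|/k$.
Initially $\beta G(\gamma)\leq\min\{2\alpha,\bar y\}$.
With $x=\alpha/y_u=1-\bar y/y_u$, the sum in~\eqref{eqT2} is therefore at most
$$2|\bar Z|\,\frac{\min\{2x,1-x\}}{\sqrt{1-x}}\leq2\sqrt6\,x\,|\bar Z|\leq5x|\bar Z|,$$
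as required.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{ThmZero}.}
The two lemmas give $|\bar Z-Z|\leq(28|Z|+200|\bar Z|)\delta\alpha/y_u$.
As $|\bar Z|\leq|Z|+|\bar Z-Z|$ and $200\delta\leq0.02$, it follows that $|\bar Z-Z|\leq250\delta|Z|\alpha/y_u$.
This is~\eqref{eqInd}, and the induction is complete.
In particular, Lemma~\ref{LemOne} holds for all $\vp$.
\qed

\medskip
The order $1/(dk)$ in Theorem~\ref{ThmZero} is optimal.
If $d$ sure components of order $K$ are joined by a single edge of probability $\frac12$, then $f=tg_K$ gives $Z=(1+\eul^{tdK})/2$, which vanishes at $t=i\pi/(dK)$.

\subsection{Proof of Proposition~\ref{PropLow}}

Let $r=1/(10^4dK)$.
Theorem~\ref{ThmZero}, with $f=-tg_K$ and $k=2K$, shows that $\psi(t)=\ln\Erw\,\eul^{t(Y-\Erw Y)}$ is analytic for $|t|\leq r$.
There $\re\psi\leq rn$.
The Borel--Carath\'eodory inequality and Cauchy's estimate yield
\begin{equation}\label{eqBC}
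|\psi(t)|\leq2rn\quad(|t|\leq r/2),\qquad|\psi'(t)|\leq16n\quad(|t|\leq3r/8).
\end{equation}
For $0<b\leq r/8$ consider, on the rectangle $|x|\leq r/4$, $0\leq y\leq b$, the harmonic function
$$\re\psi(x+i(b-y))-\re\psi(x+i(b+y))+32nb\,\sin\Big(\frac{\pi y}{2b}\Big)\frac{\cosh(\pi x/(2b))}{\cosh(\pi r/(8b))}.$$
It vanishes for $y=0$.
It is non-negative for $y=b$, because $|\Erw\,\eul^{tY}|\leq\Erw\,\eul^{Y\re t}$.
It is non-negative for $|x|=r/4$ by~\eqref{eqBC} and $\sin(\pi y/(2b))\geq y/b$.
By the maximum principle it is non-negative everywhere, and so is its $y$-derivative at $y=0$.
This gives
$$\im\psi'(x+ib)\geq-16\pi n\exp(-\pi r/(16b))\qquad(|x|\leq r/8).$$
Since $1/L=r/(40\ln n)$, it follows that for $0\leq\vartheta\leq\pi$
$$v(\vartheta)=\im\psi'(\eul^{i\vartheta}/L)=\sum_{j\geq1}a_j\sin j\vartheta\geq-1,\qquad\mbox{where }a_j=\frac{\kappa_{j+1}(Y)}{j!\,L^j}.$$
Using $|v|\leq v+2$ and $|\sin j\vartheta|\leq j\sin\vartheta$, we get
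$$|a_j|\leq\frac{2j}\pi\int_0^\pi(v(\vartheta)+2)\sin\vartheta\,d\vartheta=j(a_1+8/\pi)\leq2ja_1,$$
because $a_1=\Var\,Y/L\geq L$.
This implies the stated bound on $\kappa_{j+1}(Y)$.
\qed

\section{Proofs of Theorems~\ref{ThmExp} and~\ref{ThmSharp}}\label{SecApp}

\subsection{Proof of Theorem~\ref{ThmExp}}

We begin with a routine sprinkling argument.

\begin{lemma}\label{LemSprinkle}
Under the assumptions of Theorem~\ref{ThmExp}, for all $v$ and $k$,
$$\pr[k\leq|C_v|<\eps n/15]\leq\eul^{-\Omega(k)}+\eul^{-\Omega(\sqrt n)},\qquad\pr[\order_2\geq k]\leq n\eul^{-\Omega(k)}+\eul^{-\Omega(\sqrt n)}.$$
\end{lemma}
\begin{proof}
Write $H=H_1\cup H_2\cup H_3$ with independent parts, where $H_1=H((1-\eps)\vp)$ and the edge probabilities of $H_2,H_3$ are at least $\eps p_e/2$.
There is a constant $a>0$ such that, for disjoint $S,T\subset V$ and $j=2,3$, the probability that no edge of $H_j$ meets both $S$ and $T$ is at most $\exp(-a|S||T|/n)$.

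Let $m$ be a large constant.
By Lemma~\ref{LemTail} with $A=dm$, the components of $H_1$ of order at least $m$ cover at least $\eps n/5$ vertices with probability $1-\eul^{-\Omega(\sqrt n)}$.
If $H_1\cup H_2$ then has no component of order at least $\eps n/15$, they can be split into two groups, each covering at least $\eps n/15$ vertices, with no edge of $H_2$ meeting both.
This has probability at most $2^{n/m}\exp(-a\eps^2n/225)=\eul^{-\Omega(n)}$.

So suppose that $S$ is a component of $H_1\cup H_2$ with $|S|\geq\eps n/15$, and expose $H_3$ inside $V\setminus S$.
A component $T$ of $H[V\setminus S]$ is either joined to $S$ by $H_3$ or is a component of $H$.
The latter has probability at most $\exp(-a\eps|T|/15)$.
Both bounds follow.
\qed\end{proof}

Let $K$ be a power of two with $\ln^2n\leq K<2\ln^2n$.
By the lemma and its proof, $\pr[\order_2>K]$ and $\pr[\order\neq Y_K]$ are $n^{-\omega(1)}$.

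At least half of the vertices $v$ have $\Lambda_v\leq2d/\eps$.
Such a vertex is isolated with probability $\Omega(1)$.
Conditioning on this shows that $H[V\setminus\{v\}]$ has a component of order at least $\eps n/15$ with probability $1-o(1)$.
As $p_e\geq\eps n^{1-d}$ for $d$-sets, $v$ is both pendant and large with probability $\Omega(1)$.
So $\ell=\Omega(n)$, and case (c) of Theorem~\ref{ThmMain} applies.
Furthermore, $Y_K$ is the sum of the increasing variables $1-g_K(|C_v|)/|C_v|$, and we have just seen that half of them have variance $\Omega(1)$.
By Harris' inequality $\Var\,Y_K=\Omega(n)$.

To bound the cumulants we compare consecutive truncations.
For $1\leq k\leq K/2$, $x\in[0,1]$, and $|t|\leq r_k=1/(20000dk)$, define $Z$ using $f=-t((1-x)g_k+xg_{2k})$.
Theorem~\ref{ThmZero} applies with $4k$ in place of $k$.
Since $|g_{2k}(i)-g_k(i)|\leq i\,\mathbf 1\{k<i\leq4k\}$, Cauchy--Schwarz, \eqref{eqSmall}, and Lemma~\ref{LemSprinkle} give
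$$\Big|\frac{\partial\ln Z}{\partial x}\Big|\leq\sum_v\ \sum_{C\ni v,\ k<|C|\leq4k}\pi(C)\frac{|Z(\vp^C)|}{|Z|}\leq\sum_v\sqrt{2\pr[k<|C_v|\leq4k]}=O(n\eul^{-\Omega(k)}).$$
Integrating over $x$ and applying Cauchy's estimate in $t$, we obtain for each fixed $j$
$$|\kappa_j(Y_{2k})-\kappa_j(Y_k)|=O(nk^j\eul^{-\Omega(k)}).$$
Also $\kappa_j(Y_1)=O(n)$, by~\eqref{eqBC} with $K=1$.
Summing over powers of two shows that $\kappa_j(Y_K)=O(n)$.
Hence $\kappa_j(\order)=O(n)$ and $\sigma^2=\Theta(n)$.

It follows that the coefficients of $q_j$ are $O(n^{-j/2})$, so $\Psi_{s+1}-\Psi_s=O(n^{-(s+2)/2})$.
Now apply~\eqref{eqMain} with $s+1$ in place of $s$.
\qed

\subsection{Proof of Theorem~\ref{ThmSharp}}

Let $a\geq1$ be a large constant, $m=\lceil a\sqrt n\rceil$, $M=\lfloor n/(2m)\rfloor$, and $n_0=n-Mm\geq n/2$.
Implied constants below do not depend on $a$.
Take a \emph{core} $G(n_0,2/n_0)$ and $M$ disjoint \emph{blocks} $G(m,2/m)$.
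Fix a vertex $v_i$ in block $i$ and distinct core vertices $u_1,\ldots,u_M$, and include each pair $u_iv_i$ with probability $\frac12$.
Theorem~\ref{ThmExp} and Lemma~\ref{LemSprinkle} apply to the core and to each block.

With probability $1-n^{-\omega(1)}$ the core has one component of linear order, and all its other components have order at most $\ln^2n$.
By symmetry, the probability that one of the latter contains seven of the $u_i$ is at most $n(M\ln^2n/n_0)^7=o(n^{-2})$.
So $\pr[\order_2>7m]=o(n^{-2})$.
The pendant vertices of the core other than the $u_i$ show that $\ell=\Theta(n)$.

Let $N_0$ be the order of the giant of the core, and let $\chi_i$ indicate that $u_i$ lies in it and $u_iv_i$ is present.
Let $D_i$ be the order of the component of $v_i$ within its block.
With probability $1-o(n^{-2})$ we have $\order=N_0+\sum_i\chi_iD_i$.
The $D_i$ are independent of each other and of the core and the $\chi_j$, and $\Var\,D_i=\Omega(m^2)$.
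Hence $\sigma^2=\Omega(Mm^2)$, and $\sigma/m\to\infty$.

Write $D_i=bI_i+\xi_i$, where $I_i=\mathbf 1\{D_i>\ln^2n\}$ and $b=\Erw[D_i\mid I_i=1]=\Theta(m)$.
By Lemma~\ref{LemSprinkle} and Theorem~\ref{ThmExp} we have $\Erw\xi_i=O(1)$, $\Erw\xi_i^2=O(m)$, and $\Var\,N_0=O(n)$.
Therefore
$$\Erw\Big(N_0-\Erw N_0+\sum_i\chi_i\xi_i\Big)^2=O(n+Mm+M^2)=O(n).$$
So with probability at least $\frac12$, the order $\order$ lies within $O(\sqrt n)$ of the progression $\Erw N_0+b\mathbb Z$.
As $\sigma/b\to\infty$, formula~\eqref{eqLLT} would give this event probability $O(\sqrt n/b)+o(1)=O(1/a)$.
For large $a$ this is a contradiction.
\qed

\section{Conclusion}

The local limit theorem for the giant component has been reduced to two estimates: an upper bound on the second largest component and a lower bound on the expected number of pendant vertices.

Two gaps remain.
First, Theorems~\ref{ThmMain} and~\ref{ThmSharp} differ by a factor $\ln^2n$, and we do not know whether $K=o(\sqrt\ell)$ suffices when the expected degrees are bounded.
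Since Theorem~\ref{ThmZero} is optimal, a proof would have to improve Propositions~\ref{PropHigh} and~\ref{PropLow} by other means.
Second, for $d\geq3$ and unbounded degrees we need the stronger condition~(c), and we do not know whether it can be dropped.

\begin{thebibliography}{99}

\bibitem{AB}
Aizenman, M., Barsky, D.J.: Sharpness of the phase transition in percolation models.
Comm.\ Math.\ Phys.\ {\bf108} (1987) 489--526

\bibitem{BCK}
Behrisch, M., Coja-Oghlan, A., Kang, M.: The order of the giant component of random hypergraphs.
Random Structures and Algorithms {\bf36} (2010); arXiv:0706.0496

\bibitem{BHK}
van den Berg, J., H\"aggstr\"om, O., Kahn, J.: Some conditional correlation inequalities for percolation and related processes.
Random Structures and Algorithms {\bf29} (2006) 417--435

\bibitem{BJR}
Bollob\'as, B., Janson, S., Riordan, O.: The phase transition in inhomogeneous random graphs.
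Random Structures and Algorithms {\bf31} (2007) 3--122

\bibitem{BR1}
Bollob\'as, B., Riordan, O.: Counting connected hypergraphs via the probabilistic method. arXiv:1404.5887

\bibitem{BR2}
Bollob\'as, B., Riordan, O.: Counting dense connected hypergraphs via the probabilistic method. arXiv:1511.04739

\bibitem{BLM}
Boucheron, S., Lugosi, G., Massart, P.: Concentration Inequalities. Oxford University Press (2013)

\bibitem{CMS}
Coja-Oghlan, A., Moore, C., Sanwalani, V.: Counting connected graphs and hypergraphs via the probabilistic method.
Random Structures and Algorithms {\bf31} (2007) 288--329

\bibitem{EF}
Eremenko, A., Fryntov, A.: Stability in the Marcinkiewicz theorem.
J.\ Math.\ Phys.\ Anal.\ Geom.\ {\bf17} (2021)

\bibitem{JPSS}
Jain, V., Perkins, W., Sah, A., Sawhney, M.: Approximate counting and sampling via local central limit theorems.
Proc.\ 54th STOC (2022)

\bibitem{KL}
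Karo\'nski, M., \L uczak, T.: The phase transition in a random hypergraph.
J.\ Comput.\ Appl.\ Math.\ {\bf142} (2002) 125--135

\bibitem{KN}
Kozma, G., Nitzan, S.: A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397

\bibitem{MaSun}
Ma, H., Sun, W.: Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs. arXiv:2611.11193

\bibitem{MS}
Michelen, M., Sahasrabudhe, J.: Central limit theorems and the geometry of polynomials. arXiv:1908.09020

\bibitem{PP}
Penrose, M.D., Peres, Y.: Local central limit theorems in stochastic geometry.
Electron.\ J.\ Probab.\ {\bf16} (2011) 2509--2544

\bibitem{SPS}
Schmidt-Pruzan, J., Shamir, E.: Component structure in the evolution of random hypergraphs.
Combinatorica {\bf5} (1985) 81--94

\bibitem{Ste}
Stepanov, V.E.: On the probability of connectedness of a random graph $\mathcal G_m(t)$.
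Theory Probab.\ Appl.\ {\bf15} (1970) 55--67

\end{thebibliography}
\end{document}
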